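# The complexity of Hotelling–Downs equilibria with finitely many voters

Claude

*Autonomous unpublished manuscript*

## Abstract

In the Hotelling–Downs game, $m$ candidates choose points of $[0,R]$, and each voter votes for a nearest candidate. Suppose the voters occupy $n$ integer points. Bhaskar and Pyne showed that if a pure equilibrium exists, then one exists with denominator $2^m$, and they decided existence in time $O(m^{17}n^2R^{16})$.

We reduce the denominator to $\lfloor m/2\rfloor+1$ when candidates must choose distinct points, and to the optimal value $2$ when they may share points. For both games we decide existence in time nearly linear in $R$. We also prove that both problems are NP-complete, and that the exponent $1$ of $R$ is optimal under the Strong Exponential Time Hypothesis (SETH).

## 1. Model, previous work and results

An instance consists of an integer $R\ge2$, a set $P\subseteq\{0,\dots,R\}$ of $n\geq1$ voter locations, positive integer weights $w(p)$ with total $W$, and a number $m\ge2$ of candidates. We call each element of $P$ a *voter*. The number $m$ is given in unary and all other numbers in binary.

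Each candidate chooses a real point of $[0,R]$. Each voter splits her weight equally among the candidates nearest to her. The payoff $u_i$ of candidate $i$ is the weight she receives. Following Bhaskar and Pyne [1], we study two games.

- In the **distinct game** [1, Section 3], positions are pairwise distinct, and a candidate may move to any point not occupied by a rival.
- In the **shared game** [1, Appendix D], there is no restriction.

An *equilibrium* is a pure Nash equilibrium.

### Previous work

To our knowledge, the best known results are those of [1, Theorems 3–5]. If an equilibrium exists, then one exists with all positions of the form $x\pm k/2^m$, where $x$ and $k$ are integers and $0\le k\le2m$. Existence in the distinct game can be decided in time $O(m(mR)^{16}n^2)$. The same paper extends the structural result to the shared game and solves that game with a larger dynamic program. These algorithms are pseudopolynomial, and [1] gives neither a polynomial algorithm nor a hardness result for this problem.

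NP-hardness was known for the analogous game on general graphs (Dürr and Thang [2]), and on a line when different players have different strategy sets (Harrenstein, Lisowski, Sridharan and Turrini [3]). Neither result covers the symmetric game on a line. That game is solvable in polynomial time when the common strategy set is an explicitly listed finite set [1, Theorem 1].

### New results

**Theorem 1 (structure).**

1. For every equilibrium of the shared game, there is an equilibrium with the same payoffs and all positions in $\frac12\mathbb Z$. Some instances have an equilibrium but no integral equilibrium.
2. Let $m\le n$ and $d=\lfloor m/2\rfloor+1$. For every equilibrium of the distinct game, there is an equilibrium with the same payoffs and all positions in $\frac1d\mathbb Z$.

The distinct game with $m>n$ is trivial, since any profile that occupies all of $P$ is an equilibrium.

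**Theorem 2 (algorithm).** One can find an equilibrium, or determine that none exists, using

- $O(m^2n^4R\log(mR))$ operations in the distinct game;
- $O((mn)^9R\log R)$ operations in the shared game.

The operations are on integers of $O(\log(mRW))$ bits.

**Theorem 3 (hardness).** In each game, deciding whether an equilibrium exists is NP-complete, even if every weight is $2$ or $13$. Assuming SETH, neither problem can be solved in time $R^{1-\varepsilon}2^{o(n+m)}$ for any fixed $\varepsilon\in(0,1)$.

Thus the exponent of $R$ drops from $16$ to $1$, and under SETH it can drop no further. Since the weights are bounded, the hardness also holds for unweighted voters listed individually.

We use three ideas from earlier work. The description of a best response inside a gap (Lemma 4(a)) goes back to Banik, Bhattacharya and Das [4]. The separation of local and global deviations (Lemma 8) follows [1]. De Berg, Kisfaludi-Bak and Mehr [5] guess a threshold and store a rightmost feasible position in their dynamic program for the one-round Voronoi game. All of these ingredients are proved below in the form we need.

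## 2. Best responses

A *block* is a nonempty set of consecutive voters. Its *span* is the distance between its first and last voters. A block *fits* in $(a,b)$ if it lies in this open interval and its span is strictly less than $(b-a)/2$. We allow $a=-\infty$ and $b=+\infty$.

Let $\beta(a,b)$ be the largest weight of a block that fits in $(a,b)$. Put $\beta(a,b)=0$ if there is none, in particular if $a\ge b$. Shrinking the interval cannot increase $\beta$.

Let $X$ be a nonempty multiset of rival positions. Write $u(z\mid X)$ for the payoff of a candidate at $z$ against $X$, and $B(X)$ for its maximum over all allowed $z$. A *gap* of $X$ is an open interval between consecutive distinct points of $X\cup\{\pm\infty\}$.

**Lemma 4.**

(a) If $(a,b)$ is a gap of $X$, then $u(z\mid X)\le\beta(a,b)$ for every $z\in(a,b)$. If $\beta(a,b)>0$, equality holds for some $z\in(a,b)\cap[0,R]$.

(b) In the distinct game, $B(X)$ is the maximum of $\beta$ over the gaps of $X$. In the shared game, it is the maximum of these values and the values $u(p\mid X)$ for $p\in X\cap P$.

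*Proof.* (a) Put $y=(a+z)/2$ and $y'=(z+b)/2$. The candidate receives all the weight in $(y,y')$, at most half the weight at each endpoint, and nothing else. Her payoff is therefore at most the average of the weights of $[y,y')$ and $(y,y']$. The voters in either of these intervals, if there are any, form a block that fits in $(a,b)$.

Conversely, suppose a block from $p$ to $p'$ fits. The interval $(2p'-b,\,2p-a)$ is nonempty, its left endpoint is less than $p'$, and its right endpoint is greater than $p$. So it contains a point $z\in[p,p']$. This point wins the whole block.

(b) It remains to consider a move to $x\in X\setminus P$ in the shared game. Let $(a,x)$ and $(x,b)$ be the adjacent gaps. The mover receives at most half the weight of
$$[(a+x)/2,\,x)\ \cup\ (x,\,(x+b)/2].$$
Her payoff is thus at most $\frac12(\beta(a,x)+\beta(x,b))$. ∎

Write a profile as $s=(s_1,\dots,s_m)$ with $s_1\le\dots\le s_m$. Put $s_0=-\infty$ and $s_{m+1}=+\infty$, and let $s_{-i}$ be the profile without candidate $i$. The *window* of candidate $i$ is $(s_{i-1},s_{i+1})$. Every gap of $s_{-i}$ is a gap of $s$ or the window of $i$.

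The game has constant sum, so an equilibrium can be certified by upper bounds alone.

**Lemma 5.** If $B(s_{-i})\le v_i$ for all $i$ and $\sum_i v_i\le W$, then $s$ is an equilibrium with payoffs $v_i$.

*Proof.* We have $u_i\le B(s_{-i})\le v_i$ and $\sum_i u_i=W$. Hence all these inequalities are equalities. ∎

**Lemma 6.** Let $s$ be an equilibrium and $t=\min_i u_i$. Then $\beta(s_{i-1},s_{i+1})\le u_i$ for all $i$, and $B(s)\le t$. In particular, every gap of $s$ has $\beta\le t$, and every voter of weight greater than $t$ is occupied by a candidate.

*Proof.* The window of $i$ is empty or a gap of $s_{-i}$, so Lemma 4 gives the first claim. Removing a rival never lowers a payoff, so $B(s)\le B(s_{-i})=u_i$ for every $i$. ∎

## 3. Rounding: proof of Theorem 1

Call $\rho:\mathbb R\to\mathbb R$ a *rounding* if it is nondecreasing, $\rho(0)=0$, and $\rho(x+1)=\rho(x)+1$ for all $x$. A rounding fixes the integers and maps $[0,R]$ into itself. Put $\rho(\pm\infty)=\pm\infty$.

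**Lemma 7.** If $\rho$ is a rounding, every gap of $\rho(X)$ has $\beta\le B(X)$.

*Proof.* Every gap of $\rho(X)$ has the form $(\rho(a),\rho(b))$ for a gap $(a,b)$ of $X$. Suppose a block from $p$ to $p'$ fits in it. Since $\rho$ is monotone and fixes $p$ and $p'$, we have $a<p$ and $p'<b$.

The number $2(p'-p)$ is an integer. So $b\le a+2(p'-p)$ would imply $\rho(b)\le\rho(a)+2(p'-p)$, which is false. Hence the block also fits in $(a,b)$, and Lemma 4 applies. ∎

**The shared game.** Let $\rho(x)=x$ for integers and $\rho(x)=\lfloor x\rfloor+\frac12$ otherwise. This rounding preserves the sign of $x-c$ for every integer $c$.

Let $p,p'\in P$. Whether voter $p'$ finds a rival at $x$ nearer than $p$, equally near, or farther depends only on how $x$ compares with the integers $p$ and $2p'-p$. Therefore $u(p\mid\rho(X))=u(p\mid X)$.

Lemmas 4 and 7 now give $B(\rho(X))\le B(X)$. If $s$ is an equilibrium, then $B(\rho(s_{-i}))\le u_i$ for all $i$. By Lemma 5, $\rho(s)$ is an equilibrium with the same payoffs.

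**Integers do not suffice.** Take $R=3$, $m=5$, and weights $4,1,1,4$ at $0,1,2,3$. In the profile $(0,0,\frac32,3,3)$, every payoff is $2$. Every gap and window has $\beta\le2$, and a move to an endpoint pays at most $2$. So this profile is an equilibrium.

Suppose there is an integral equilibrium $s$. Its least payoff $t$ is at most $2$, so both endpoints are occupied. Let $c$ be the number of candidates on $\{1,2\}$. Each case contradicts Lemma 6.

- If $c=0$, then $t\le\frac53<2=\beta(0,3)$.
- If $c=1$, that candidate receives at most $\frac32$, but her window is $(0,3)$.
- If $c\ge2$, then $t\le1$. Some endpoint has only one candidate, so $B(s)\ge2$.

**The distinct game.** Let $s$ be an equilibrium with $m\le n$. Every payoff is positive, because $m-1$ rivals leave some voter unoccupied. Hence no three candidates have the same integer part, since the middle one would have no voter in her window.

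There are therefore at most $\lfloor m/2\rfloor=d-1$ pairs of candidates with the same integer part. For each pair, take the fractional part of the larger position. Let $\Theta\subset(0,1)$ be the set of these numbers, and define
$$\rho(x)=\lfloor x\rfloor+\frac1d\,\bigl|\{\theta\in\Theta:\theta\le x-\lfloor x\rfloor\}\bigr|.$$
This rounding preserves integer parts and separates each pair. So the positions in $\rho(s)$ are distinct. Lemmas 4 and 7 give $B(\rho(s_{-i}))\le u_i$, and Lemma 5 completes the proof. ∎

## 4. The algorithm: proof of Theorem 2

### 4.1 Local conditions

Describe a profile by its occupied points $x_1<\dots<x_k$ and their multiplicities $\lambda_1,\dots,\lambda_k$. Put $x_0=-\infty$, $x_{k+1}=+\infty$, $\lambda_0=\lambda_{k+1}=0$, and $\mu_i=(x_i+x_{i+1})/2$.

The voters divide $[-\infty,+\infty]$ into $2n+1$ *regions*: the $n$ voter locations and the $n+1$ remaining intervals. With $w(y)=0$ for $y\notin P$, define
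$$C_\theta(y)=\sum_{p<y}w(p)+\theta\,w(y),$$
$$\Pi(y,y';\lambda^-,\lambda,\lambda^+)=\frac{C_{\lambda/(\lambda+\lambda^+)}(y')-C_{\lambda^-/(\lambda^-+\lambda)}(y)}{\lambda}.$$
The function $\Pi$ depends on $y$ and $y'$ only through their regions. It is nonincreasing in $y$ and nondecreasing in $y'$.

A candidate at $x_i$ receives
$$\pi_i=\Pi(\mu_{i-1},\mu_i;\lambda_{i-1},\lambda_i,\lambda_{i+1}).$$
In the shared game, by moving to $x_{i-1}$ (if $i>1$) or to $x_{i+1}$ (if $i<k$), she would receive, respectively,
$$J_i^-=\begin{cases}\Pi(\mu_{i-2},\mu_{i-1};\lambda_{i-2},\lambda_{i-1}+1,\lambda_i-1)&\text{if }\lambda_i\ge2,\\ \Pi\bigl(\mu_{i-2},\frac{x_{i-1}+x_{i+1}}2;\lambda_{i-2},\lambda_{i-1}+1,\lambda_{i+1}\bigr)&\text{if }\lambda_i=1,\end{cases}$$
$$J_i^+=\begin{cases}\Pi(\mu_i,\mu_{i+1};\lambda_i-1,\lambda_{i+1}+1,\lambda_{i+2})&\text{if }\lambda_i\ge2,\\ \Pi\bigl(\frac{x_{i-1}+x_{i+1}}2,\mu_{i+1};\lambda_{i-1},\lambda_{i+1}+1,\lambda_{i+2}\bigr)&\text{if }\lambda_i=1.\end{cases}$$

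**Lemma 8.** A profile is an equilibrium of the shared game if and only if, for some $t\ge0$, condition (E1) holds for $0\le i\le k$ and conditions (E2)–(E6) hold for $1\le i\le k$:

- (E1) $\beta(x_i,x_{i+1})\le t$.
- (E2) $\pi_i\ge t$.
- (E3) If $\lambda_i=1$, then $\beta(x_{i-1},x_{i+1})\le\pi_i$.
- (E4) $\Pi(\mu_{i-1},\mu_i;\lambda_{i-1},\lambda_i+1,\lambda_{i+1})\le t$.
- (E5) If $x_{i-1}\in P$, then $J_i^-\le\pi_i$.
- (E6) If $x_{i+1}\in P$, then $J_i^+\le\pi_i$.

The same holds for the distinct game with (E4)–(E6) omitted. At an equilibrium of either game, one can take $t=\min_i\pi_i$.

*Proof.* The left side of (E4) is the payoff of an additional candidate at $x_i$. So necessity follows from Lemma 6 and the definition of equilibrium.

For sufficiency, apply Lemma 4(b) to a candidate at $x_i$. Conditions (E1)–(E3) bound $\beta$ by $\pi_i$ on every gap of her rivals. Conditions (E5) and (E6) cover moves to $x_{i\pm1}$ when these points lie in $P$. A move to $x_j$ with $|j-i|\ge2$ pays the left side of (E4) at index $j$, which is at most $t\le\pi_i$. ∎

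### 4.2 A path lemma

A direct dynamic program would store pairs or triples of positions. The next lemma shows that tables indexed by one position suffice.

Let $G$ be an ordered set of $N\ge2$ points. Row $a$ of a set $S\subseteq G^2$ is $\{b:(a,b)\in S\}$. Let $(V,E)$ be a directed acyclic graph with designated initial and final nodes, where initial nodes have no incoming arcs. Suppose that:

- each node $\sigma$ has a set $S_\sigma\subseteq G^2$ whose rows are intervals, possibly empty, given by their endpoints;
- each arc $e$ has a predicate $\varphi_e(a,c)$ on $G^2$, computable in constant time, that remains true when $a$ increases or $c$ decreases.

A *realization* is a path $\sigma_0,\dots,\sigma_k$ from an initial node, together with points $x_0,\dots,x_{k+1}\in G$, such that $(x_i,x_{i+1})\in S_{\sigma_i}$ for $0\le i\le k$ and $\varphi_{\sigma_{i-1}\sigma_i}(x_{i-1},x_{i+1})$ holds for $1\le i\le k$.

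**Lemma 9.** In $O((|V|+|E|)N\log N)$ operations, one can find a realization ending at a final node or determine that none exists.

*Proof.* Let $F_\sigma$ be the set of last pairs $(x_k,x_{k+1})$ of realizations ending at $\sigma$. Put
$$\alpha_\sigma(b)=\max\{a:(a,b)\in F_\sigma\}$$
whenever this set is nonempty. We process the nodes in topological order and show that every row of every $F_\sigma$ is an interval.

At an initial node, $F_\sigma=S_\sigma$. At any other node $\tau$, monotonicity in the first argument shows that $(b,c)\in F_\tau$ exactly when $(b,c)\in S_\tau$ and
$$\alpha_\sigma(b)\text{ is defined and }\varphi_{\sigma\tau}(\alpha_\sigma(b),c)\text{ holds, for some arc }\sigma\tau.\tag{1}$$
For fixed $b$, the points $c$ satisfying (1) form an initial segment of $G$. One binary search per incoming arc finds this segment. Intersecting it with row $b$ of $S_\tau$ gives row $b$ of $F_\tau$, which is an interval.

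To compute $\alpha_\tau$, sweep through $G$ and keep, in a balanced search tree, the indices of the rows that contain the current point. This takes $O(N\log N)$ operations. A realization is recovered by tracing (1) backwards. ∎

### 4.3 Applying the lemma

In the distinct game we may assume $m\le n$. Let $G$ consist of $\pm\infty$ and the points of $[0,R]$ on the grid of Theorem 1. Then $N=O(mR)$ in the distinct game and $N=O(R)$ in the shared game.

We try as $t$ every nonnegative value of $\Pi$ with admissible multiplicities. There are $O(n^2)$ such values in the distinct game and $O(n^2m^3)$ in the shared game. Fix one.

**Nodes.** A node describes a consecutive pair $(x_i,x_{i+1})$. It records $M=\lambda_1+\dots+\lambda_i\in\{0,\dots,m\}$ and the region of $\mu_i$. In the shared game it also records:

- the regions of $\mu_{i-1}$, $\mu_{i+1}$, $x_i$ and $x_{i+1}$;
- the multiplicities $\lambda_{i-1},\dots,\lambda_{i+2}\in\{0,\dots,m\}$, where $\lambda_i=0$ if and only if $M=0$, and $\lambda_{i+1}=0$ if and only if $M=m$.

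The subscripts only name the entries; $i$ is not stored separately. Entries that fall outside the profile are arbitrary and are never used in a condition. Initial nodes have $M=0$, and final nodes have $M=m$.

The set $S_\sigma$ consists of the pairs $a<b$ such that:

- $a=-\infty$ if and only if $M=0$, and $b=+\infty$ if and only if $M=m$;
- $(a+b)/2$ lies in the region recorded for $\mu_i$;
- in the shared game, $a$ and $b$ lie in the regions recorded for $x_i$ and $x_{i+1}$;
- $\beta(a,b)\le t$.

For fixed $a$, each condition restricts $b$ to an interval. So the rows of $S_\sigma$ are intervals.

**Arcs.** Join a node for $(x_{i-1},x_i)$ to a node for $(x_i,x_{i+1})$ if their common entries agree and $M$ increases by $\lambda_i\ge1$. In the distinct game, $\lambda_i=1$. The two nodes determine $\pi_i$ and the truth of (E2) and (E4). Discard the arc if an applicable one of these fails.

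The predicate $\varphi_e(a,c)$ is the conjunction of the applicable conditions among (E3), (E5) and (E6), with $a$ and $c$ standing for $x_{i-1}$ and $x_{i+1}$. They are read as follows.

- Condition (E3) is $\beta(a,c)\le\pi_i$, which has the required monotonicity.
- Condition (E5) applies only if the recorded region of $x_{i-1}$ is a single voter location. Substitute that location for $x_{i-1}$. The condition is then independent of $a$ and remains true when $c$ decreases.
- In (E6), likewise substitute the recorded location for $x_{i+1}$. The condition is then independent of $c$ and remains true when $a$ increases.

In a realization ending at a final node, the sets $S_\sigma$ force every region used in a condition to be correct. These realizations therefore describe exactly the grid profiles that satisfy Lemma 8 with the chosen $t$. By Theorem 1, some $t$ succeeds if and only if an equilibrium exists.

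**Running time.** A sliding window evaluates $\beta(a,c)$ in $O(n)$ operations. For each $a\in G$ and each $v$ that is zero or a block weight, tabulate the largest $c\in G$ with $\beta(a,c)\le v$. By binary search this costs $O(n^3N\log N)$ in total. Also tabulate the prefix sums of the weights and the regions of the $O(N)$ possible midpoints.

For the tests involving $\beta$, round $t$ and each arc's $\pi_i$ down to a tabulated value $v$ once. Every predicate then takes constant time, and the endpoints of each row of $S_\sigma$ take $O(\log N)$ time.

The graph has $O(mn^2)$ nodes and arcs in the distinct game, and $O(m^6n^7)$ in the shared game. Applying Lemma 9 for every $t$ gives the stated bounds. ∎

## 5. Hardness: proof of Theorem 3

Both problems are in NP: Theorem 1 gives a short certificate, and Lemma 4 verifies it in polynomial time.

We give one reduction for both games from the NP-complete problem PARTITION [6]. Given positive integers $b_1,\dots,b_r$ with sum $Z$, it asks whether some subset has sum $Z/2$. We may assume $r\ge8$.

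The idea is as follows. Among evenly spaced voters, the condition $\beta(s_{i-1},s_{i+1})\le u_i$ bounds $s_{i+1}-s_{i-1}$. So the odd candidates form one chain of bounded length, and the even candidates form another. We slightly lengthen one spacing for each $b_j$. A chain gains length from this spacing only if it is the central spacing of one of the chain's links, and this can happen for at most one chain. Heavy voters pin the ends so that each chain needs half of the total possible gain.

### 5.1 The instance

Put
$$a_j=\frac{b_j}{100Z},\qquad A=\sum_j a_j=\frac1{100},$$
$$m=10r+5,\qquad K=62r+12,\qquad g_j=62j-34.$$
There are $K-6$ *light* voters of weight $1$, at
$$q_l=l+\sum_{j:\,g_j<l}a_j\qquad(4\le l\le K-3).$$
There are four *heavy* voters of weight $\frac{13}2$, at
$$h_1=-\tfrac14,\qquad h_2=\tfrac14,\qquad h_3=K+\tfrac14+A,\qquad h_4=K+\tfrac74+A.$$
The strategy space is $[h_1,h_4]$. Note that
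$$q_4-h_2=\tfrac{15}4,\qquad h_3-q_{K-3}=\tfrac{13}4,\qquad W=62r+32<\tfrac{13}2m.$$

Doubling the weights and applying $x\mapsto100Z(x+\frac14)$ gives an equivalent integer instance with weights $2$ and $13$, with $R=O(rZ)$ and $n+m=O(r)$. We analyze the unscaled instance, to which Section 2 applies unchanged.

Consecutive light voters are at distance $1$, except that $q_{g_j+1}-q_{g_j}=1+a_j$. Call the pair $\{q_{g_j},q_{g_j+1}\}$ *defect $j$*. A block of $v+1$ light voters has span $v+e$, where its *excess* $e$ is the sum of $a_j$ over the defects it contains. The indices $g_j$ run from $28$ to $K-46$ in steps of $62$.

Since $l\le q_l\le l+A$, we have the following.

**Observation 10.** Let $k$ and $v\ge1$ be integers, let $a\in(k+A,\,k+1)$, and let $b\in(k+2v+A,\,k+2v+1)$. A light voter $q_l$ lies in $(a,b)$ exactly when $k<l\le k+2v$. Hence every block of $v+1$ light voters in $(a,b)$ contains both $q_{k+v}$ and $q_{k+v+1}$.

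### 5.2 A partition gives an equilibrium

Suppose $\sum_{j\in J}a_j=A/2$. Define integers $0=k_2<k_3<\dots<k_{m-1}=K$ by listing their successive differences. The first difference is $7$ and the last is $5$. Between them, for $j=1,\dots,r$ in order, use the ten differences
$$(7,7,7,7,7,7,5,5,5,5)\quad\text{if }j\in J,$$
$$(5,5,5,5,7,7,7,7,7,7)\quad\text{if }j\notin J.$$
Each list sums to $62$, and list $j$ starts at $k_{10j-7}=g_j-21$.

For $3\le i\le m-2$, put
$$v_i=\tfrac12(k_{i+1}-k_{i-1})\in\{5,6,7\},\qquad c_i=\tfrac12(k_{i-1}+k_{i+1}).$$
Let $i(j)=10j-4$ if $j\in J$, and $i(j)=10j-3$ otherwise. Since $\frac{14+28}2=\frac{15+27}2=21$, we have $c_{i(j)}=g_j$ in both cases.

Put $e_{i(j)}=a_j$, and $e_i=0$ for all other $i$. Define
$$y_2=y_3=0,\qquad y_{i+1}=y_{i-1}+2e_i\quad(3\le i\le m-2).$$
The $e_i$ of each parity sum to $A/2$. Hence $0\le y_i\le A$ and $y_{m-2}=y_{m-1}=A$. Take the profile
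$$s_1=h_1,\qquad s_i=k_i+\tfrac14+y_i\quad(2\le i\le m-1),\qquad s_m=h_4.$$
The positions are distinct, $s_2=h_2$, and $s_{m-1}=h_3$. No light voter is occupied.

Put $v_i=\frac{13}2$ for $i\in\{1,2,m-1,m\}$. The other $v_i$ telescope to $\frac12(K+(K-5)-7)=K-6$, so $\sum_i v_i=W$. By Lemma 5, it suffices to prove $B(s_{-i})\le v_i$ for all $i$. We check each term in Lemma 4(b).

**Gaps of $s$.** The unbounded gaps contain no voters. Every other gap has length at most $7+A$ and contains no heavy voter. So $\beta\le4<v_i$.

**Windows with $3\le i\le m-2$.** These contain only light voters. By Observation 10, a block of $v_i+1$ voters in the window contains $q_{c_i}$ and $q_{c_i+1}$. Its span is therefore at least $v_i+e_i=\frac12(s_{i+1}-s_{i-1})$. It does not fit, so $\beta\le v_i$.

**The four other windows.** The windows of candidates $1$ and $m$ each contain one heavy voter and nothing else. The window of candidate $2$ contains $h_2$ and four light voters, and has length $\frac{15}2=2(q_4-h_2)$. The window of candidate $m-1$ contains $h_3$ and two light voters, and has length $\frac{13}2=2(h_3-q_{K-3})$. So no fitting block contains both a heavy and a light voter, and $\beta\le\frac{13}2$.

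**Joining a rival at a heavy voter (shared game only).** The mover receives at most half the weight attracted to that point. In $s$, each such point attracts only its own heavy voter. This can change only when the mover is a neighbor.

- A mover who is not a neighbor receives $\frac{13}4<v_i$.
- A mover from the adjacent heavy voter receives $\frac{13}2=v_i$.
- If candidate $3$ joins $h_2$, the point attracts at most four light voters, since $s_4-h_2\le14+A$. She receives at most $\frac{21}4<6\le v_3$.
- If candidate $m-2$ joins $h_3$, the point attracts at most three light voters, since $h_3-s_{m-3}\le12+A$. She receives at most $\frac{19}4<5\le v_{m-2}$.

Thus $s$ is an equilibrium of both games.

### 5.3 An equilibrium gives a partition

Let $s$ be any equilibrium of either game, and let $t$ be its least payoff. We define $v_i,e_i,k_i,y_i,c_i$ afresh below.

**Step 1: $4\le t<\frac{13}2$.** The upper bound follows from $t\le W/m$. By Lemma 6, all four heavy voters are occupied.

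The remaining candidates cut $[q_4,q_{K-3}]$ into at most $m-3$ pieces. Since $r\ge8$, one piece has length at least $(62r+5)/(10r+2)\ge6.1$. Its interior contains four consecutive light voters. Their span is at most $3+A$, so they fit in the gap containing that piece. Lemma 6 gives $t\ge4$.

**Step 2: the ends of the profile.** A candidate in $(h_1,h_2)$ or $(h_3,h_4)$ would receive nothing. Two candidates at $h_1$, or two at $h_4$, would each receive at most $\frac{13}4$. Both possibilities contradict $t\ge4$.

Suppose at least two candidates occupy $h\in\{h_2,h_3\}$. Let $\delta\ge\frac{13}4$ be the distance from $h$ to the nearest light voter. Let $\kappa$ be the number of light voters for whom $h$ is a nearest occupied point. Then
$$t\le\tfrac{13}4+\tfrac\kappa2,\tag{2}$$
so $\kappa\ge2$. Put $\kappa'=\min(\kappa,4)$.

The gap adjacent to $h$ on the side of the light voters has length at least $2(\delta+\kappa'-1)$. The $\kappa'+3$ light voters nearest to $h$ lie in this gap, because $\delta+\kappa'+2<2(\delta+\kappa'-1)$. Their span is $\kappa'+2<\delta+\kappa'-1$, so they fit. Hence $t\ge\kappa'+3$.

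Since $t<\frac{13}2$, this forces $\kappa=\kappa'\le3$. Then $t\ge\kappa+3$, which contradicts (2). We conclude that
$$s_1=h_1,\qquad s_2=h_2<s_3,\qquad s_{m-2}<s_{m-1}=h_3,\qquad s_m=h_4.$$

**Step 3: a length bound.** Let $h_2\le a\le b\le h_3$. Let $v$ be an integer with $4\le v<K-6$ and $\beta(a,b)\le v$. Let $e$ be the least excess of a block of $v+1$ light voters in $(a,b)$, with $e=0$ if there is no such block. We claim that
$$b-a\le2v+2e.\tag{3}$$
If such blocks exist, none of them fits, which gives (3). Otherwise $[a,b]$ is covered by at most $v+1$ consecutive spacings of $h_2,q_4,\dots,q_{K-3},h_3$. At most one of these is an end spacing. So $b-a\le\frac{15}4+v+A\le2v$.

For a gap between $h_2$ and $h_3$, the value $\beta$ is an integer not exceeding $t$. Taking $v=6$ in (3) gives
$$s_{i+1}-s_i\le12+2A\qquad(2\le i\le m-2).\tag{4}$$

**Step 4: each chain needs excess $A/2$.** Put
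$$v_i=\lfloor u_i\rfloor\quad(3\le i\le m-2),\qquad \ell=\lfloor u_2-\tfrac{13}2\rfloor,\qquad \ell'=\lfloor u_{m-1}-\tfrac{13}2\rfloor.$$
By Step 2 and (4), $0\le\ell,\ell'\le3$. Counting the light voters gives
$$\ell+\ell'+\sum_{i=3}^{m-2}v_i\le K-6.\tag{5}$$
Each $v_i$ is at least $4$, and hence less than $K-6$. The windows with $3\le i\le m-2$ contain only light voters, so Lemma 6 gives $\beta(s_{i-1},s_{i+1})\le v_i$. Let $e_i$ be the number $e$ of Step 3 for this window and $v=v_i$. Then
$$s_{i+1}-s_{i-1}\le2v_i+2e_i.\tag{6}$$

The block from $h_2$ to $q_{4+\ell}$ weighs more than $u_2$, so it does not fit in $(h_1,s_3)$. Thus either $s_3\le q_{4+\ell}$ or $s_3-h_1\le2(\frac{15}4+\ell)$. In both cases the first inequality below holds:
$$s_3\le7+2\ell+\tfrac14,\qquad s_{m-2}\ge K-5-2\ell'+\tfrac14+A.\tag{7}$$
The second follows in the same way, since the block from $q_{K-3-\ell'}$ to $h_3$ does not fit in $(s_{m-2},h_4)$.

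Let $V_{\rm o},E_{\rm o}$ be the sums of $v_i,e_i$ over odd $i\in[3,m-2]$, and let $V_{\rm e},E_{\rm e}$ be the sums over even $i$ in that range. Windows of the same parity are disjoint, so $E_{\rm o},E_{\rm e}\le A$. Since $m$ is odd, summing (6) over each parity and using (7) gives
$$K+A=s_{m-1}-s_2\le2V_{\rm o}+2E_{\rm o},$$
$$K-12-2\ell-2\ell'+A\le s_{m-2}-s_3\le2V_{\rm e}+2E_{\rm e}.$$

Since $K$ is even, the numbers
$$D_{\rm o}=V_{\rm o}-\tfrac K2,\qquad D_{\rm e}=V_{\rm e}+\ell+\ell'-\tfrac{K-12}2$$
are integers. The two inequalities give $D_{\rm o}\ge A/2-E_{\rm o}>-1$ and $D_{\rm e}\ge A/2-E_{\rm e}>-1$. By (5), $D_{\rm o}+D_{\rm e}\le0$. Therefore $D_{\rm o}=D_{\rm e}=0$, and
$$E_{\rm o}\ge A/2,\qquad E_{\rm e}\ge A/2.\tag{8}$$

**Step 5: no defect serves both chains.** Define
$$k_2=0,\qquad k_3=7+2\ell,\qquad k_{i+1}=k_{i-1}+2v_i\quad(3\le i\le m-2),$$
and put $y_i=s_i-k_i-\frac14$. Since $D_{\rm o}=D_{\rm e}=0$, we have $k_{m-1}=K$ and $k_{m-2}=K-5-2\ell'$. Step 2, (6) and (7) give
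$$y_2,y_3\le0,\qquad y_{m-2},y_{m-1}\ge A,\qquad y_{i+1}\le y_{i-1}+2e_i.$$
Summing from the left gives $y_i\le2A$, and summing from the right gives $y_i\ge-A$. Hence
$$s_i\in(k_i+A,\;k_i+1)\qquad(2\le i\le m-1).$$
In particular, the integers $k_i=\lfloor s_i\rfloor$ are nondecreasing. They alternate in parity, so they are strictly increasing. The centers $c_i=\frac12(k_{i-1}+k_{i+1})$ are therefore pairwise distinct.

Suppose $e_i>0$. Then the window of $i$ contains a defect $j$. By (4), its length is at most $24+4A$. So it contains no other defect, and it lies inside $(q_4,q_{K-3})$. By Observation 10, its voters are exactly the $2v_i$ light voters with indices in $(k_{i-1},k_{i+1}]$.

The first $v_i+1$ of these voters form a block of positive excess, and so do the last $v_i+1$. Both blocks must contain defect $j$. Their intersection is $\{q_{c_i},q_{c_i+1}\}$. Thus $g_j=c_i$ and $e_i=a_j$.

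Since the centers are distinct, each $j$ arises for at most one $i$. So $E_{\rm o}$ and $E_{\rm e}$ are sums of the $a_j$ over disjoint sets of indices. By (8), both equal $A/2$, which gives a partition. This completes the proof of NP-completeness.

### 5.4 The SETH bound

Abboud, Bringmann, Hermelin and Shabtay [7, Theorem 1] proved the following. Assuming SETH, for every $\varepsilon>0$ there is $\eta>0$ such that SUBSET SUM with $r$ numbers and target $T$ cannot be solved in time $O(T^{1-\varepsilon}2^{\eta r})$.

Take such an instance. We may assume that its numbers lie in $[1,T]$ and that their sum $U$ is at least $T$. Adding the numbers $U+T$ and $2U-T$ gives an equivalent PARTITION instance with $Z=4U\le4rT$. Our reduction turns it into a game with $R=O(r^2T)$ and $n+m=O(r)$. An algorithm with running time $R^{1-\varepsilon}2^{o(n+m)}$ would therefore solve SUBSET SUM in time $T^{1-\varepsilon}2^{o(r)}$, contradicting SETH. ∎

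## 6. Approximate equilibria

An *$\epsilon$-equilibrium* is a profile in which no candidate can gain more than $\epsilon W$ by moving. Bhaskar and Pyne showed that placing the candidates at quantiles of the voter distribution gives a $\frac1{m+1}$-equilibrium ([8]; see also [1, Section 3.3]). Our reduction shows that, in the distinct game, this guarantee is optimal up to a constant factor among polynomial-time algorithms, unless P = NP. This holds even for instances that have an exact equilibrium.

**Corollary 11.** In the distinct game, it is NP-hard to distinguish instances that have an equilibrium from instances that have no $\frac1{26m}$-equilibrium.

*Proof.* Use the integer instances of Section 5.1, whose total weight is less than $13m$. Each voter has at most two nearest candidates, so all payoffs are multiples of $\frac12$. Any profitable move therefore gains at least $\frac12>W/(26m)$. Hence every $\frac1{26m}$-equilibrium of these instances is exact. ∎

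We leave open whether the denominator $\lfloor m/2\rfloor+1$ in the distinct game can be replaced by a constant.
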